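\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\Diff}[1]{\widehat{\mathrm{Diff}}(\mathbb C^{#1},0)}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\J}{\mathbf J}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fii}{\mathfrak i}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fX}{\mathfrak X}
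\numberwithin{equation}{section}

\begin{document}

\title[Holonomy in arbitrary codimension]{Holonomy representations of quasi-projective leaves in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37F75; 14F35; 17B66}
\keywords{Quasi-projective groups; holonomy representations; formal vector fields.}

\begin{abstract}
Let the fundamental group of a quasi-projective manifold act by formal diffeomorphisms in $n$ variables, with virtually solvable linear part. We show that, modulo a virtually solvable normal subgroup, the action comes from a variety of dimension at most $n$. This bound is optimal. For an arbitrary linear part, one adds the dimension required by that linear representation.
\end{abstract}

\maketitle
\sloppy

\section{Introduction}

\subsection{Statement of the main results}
Let $X$ be a connected quasi-projective manifold and $n\ge1$. Consider a representation $\rho:\pi_1(X)\to\Diff{n}$ by formal diffeomorphisms, with image $G$.

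By a \emph{fibration} on $X$ we mean a smooth morphism $f:U\to Y$ from a dense Zariski open subset of $X$ to a quasi-projective manifold, which is topologically locally trivial and has connected fibers. If $F$ is a fiber, then $N_f=\rho(\pi_1(F))$ is normal in $G$, and $\pi_1(U)\to G/N_f$ factors through $\pi_1(Y)$.

Let $d(\rho)$ be the least value of $\dim Y$ for which the image of $N_f$ in $\mathrm{GL}_n(\C)$ is virtually solvable. This number depends only on the linear part of $\rho$. It vanishes exactly when the linear part is virtually solvable, for instance when $n=1$ or when $G$ is tangent to the identity.

\begin{THM}\label{THM:A}
For every representation $\rho:\pi_1(X)\to\Diff{n}$ there is a fibration $f:U\to Y$ on $X$ such that $N_f$ is virtually solvable and
\[
\dim Y\le n+d(\rho).
\]
\end{THM}

For $d(\rho)=0$, the bound $n$ is attained for every $n$ (Example~\ref{E:product}). Without the term $d(\rho)$ there is no bound at all, already for $n=2$ (Example~\ref{E:hilbert}).

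The second result gives a much smaller kernel, and is of interest for solvable $G$ as well. We write $Z$ for the center of a group and $Z_2$ for its second center.

\begin{THM}\label{THM:B}
Assume that the linear part of $\rho$ is virtually solvable. Then $G$ has a normal subgroup $G_0$ of finite index with the following properties.
\begin{enumerate}
\item If $X$ is projective, there is a fibration with $\dim Y\le n$ such that $N_f\cap Z(G_0)$ has finite index in $N_f$.
\item In general, there is a fibration with $\dim Y\le 2n-1$ such that $N_f\cap Z_2(G_0)$ has finite index in $N_f$.
\end{enumerate}
\end{THM}

The bound in (1) is optimal. For $n\ge2$, the second center in (2) cannot be replaced by the center, whatever the bound (Example~\ref{E:heisenberg}). We do not know whether $2n-1$ can be lowered to $n$ in (2).

\subsection{Context}
Representations in $\Diff{n}$ arise as the holonomy of algebraic leaves of foliations of codimension $n$. The case $n=1$ is due to Claudon, Loray, Pereira and Touzet. They proved that if $G$ is not virtually abelian, then $Z(G)$ is finite and the representation in $G/Z(G)$ factors through an orbicurve. This was done first for compact K\"ahler manifolds \cite[Theorem D]{leaves}, then for quasi-projective ones \cite{CLPT}.

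Theorem~\ref{THM:B}(2) gives back this factorization, over a Zariski open subset of $X$. Indeed, for such a group $G$ the center $Z(G_0)$ is finite \cite[Theorem 5.8]{leaves}. Nontrivial commutators have infinite order in one variable, so $Z_2(G_0)=Z(G_0)$. Thus $Y$ is a curve and $N_f$ is a finite normal subgroup. It is central because its elements are determined by their linear parts.

The arguments of \cite{leaves,CLPT} rely on the solvability of the jet groups and on normal forms of commuting diffeomorphisms in one variable. We know of no earlier factorization theorem for $\Diff{n}$ with $n\ge2$. The closest results concern linear groups: non-rigid Zariski dense representations in an almost simple algebraic group factor through a variety whose dimension is at most the rank. See Zuo \cite{Zuo}, Katzarkov \cite{Katzarkov} and Jost--Zuo \cite{JostZuo}. These results bear on $d(\rho)$, and are not used below.

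\subsection{Strategy of proof}
In Section~\ref{S:linear} we deform a representation with solvable linear part until its eigenvalues are infinitesimally close to roots of unity. This replaces $\rho$ by a morphism from a Malcev Lie algebra to formal vector fields. Section~\ref{S:Lie} reduces the study of such a morphism to the case of a prime image.

Section~\ref{S:fibrations} is the heart of the proof. Vector fields in $n$ variables are functions on a symplectic space of dimension $2n$. As a consequence, certain large systems of closed $1$-forms on $X$ have pointwise rank at most $n$. Their first integrals give three fibrations, and the Hodge bigrading shows that one of them kills a given prime quotient. Section~\ref{S:proof} returns to groups and contains the examples.

\section{Representations with solvable linear part}\label{S:linear}

Throughout, a \emph{subvariety} is smooth, irreducible and locally closed. A \emph{thin} set is a countable union of proper Zariski closed subsets. For a field $K\supset\C$ we put
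\[
\fX_n(K)=\bigoplus_{i=1}^n K[[y_1,\dots,y_n]]\,\partial_{y_i},
\]
and regard it as a Lie algebra over $\C$.

\subsection{The Malcev Lie algebra}
Let $\overline X$ be a smooth projective compactification of $X$ whose boundary $\bigcup D_i$ has simple normal crossings. The complex Malcev Lie algebra $\fm(X)$ of $\pi_1(X)$ carries a functorial mixed Hodge structure. Set
\[
\fh(X)=\gr^W\fm(X)=\bigoplus_{p,q\ge0}\fh^{p,q},\qquad \fh_k=\bigoplus_{p+q=k}\fh^{p,q},
\]
where $\fh^{p,q}$ has Hodge type $(-p,-q)$. This bigraded Lie algebra does not depend on the base point. We use the following results of Morgan \cite{Morgan} and Hain \cite{Hain}.

\begin{thm}\label{T:Morgan}
\begin{enumerate}
\item The algebra $\fm(X)$ is isomorphic to the completion of $\fh(X)$, compatibly with morphisms of quasi-projective manifolds up to inner automorphisms.
\item The abelianization of $\fh(X)$ is $\gr^WH_1(X,\C)$. The algebra $\fh(X)$ is generated by $\fh^{1,0}=H^{1,0}(\overline X)^*$, by $\fh^{0,1}=H^{0,1}(\overline X)^*$, and by elements $r_i\in\fh^{1,1}$. Up to a universal constant, $r_i$ is the class of the logarithm of a small loop around $D_i$.
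\item Let $\alpha\in H^{1,0}(\overline X)\otimes\fh^{1,0}$ and $\beta\in H^{0,1}(\overline X)\otimes\fh^{0,1}$ be the tautological elements. Then
\begin{gather}
[\alpha,\alpha]=[\beta,\beta]=0,\qquad [\alpha,\beta]=\sum_i[D_i]\otimes r_i\qquad\text{in }H^2(\overline X,\C)\otimes\fh(X),\label{E:rel1}\\
[\alpha|_{D_i},r_i]=[\beta|_{D_i},r_i]=0,\qquad [r_i,r_j]=0\ \text{ if }D_i\cap D_j\ne\emptyset.\label{E:rel2}
\end{gather}
\end{enumerate}
\end{thm}

The isomorphism in (1) is Deligne's splitting. The splittings at two base points are conjugate by the $(0,0)$-component of a path joining them, for the mixed Hodge structure of \cite{HainZucker}. The relations in (3) are those of the holonomy Lie algebra of Morgan's model; see \cite{MPPS} for this point of view.

For a subvariety $F\subset X$, let $\fn_F$ be the image of $\fh(F)$ in $\fh(X)$. By (1), the image of $\fm(F)$ is conjugate to the closure of $\fn_F$. So $\fn_F$ is determined by the image of $\pi_1(F)$ in $\pi_1(X)$, which is a finitely generated subgroup. This has two consequences.
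\begin{itemize}
\item There are only countably many subalgebras $\fn_F$.
\item If the image of $\pi_1(F)$ has a normalizer of finite index, then $\fn_F$ is an ideal. This applies to the fibers of a fibration, which all have the same $\fn_F$.
\end{itemize}

\subsection{Torsion points}
Let $\J_k$ be the algebraic group of automorphisms of $\Q[y]/(y)^{k+1}$ with upper triangular linear part. Let $\tau:\J_k\to T=\mathbb G_m^n$ be the diagonal of the linear part. In a suitably ordered monomial basis, $\J_k$ consists of triangular matrices whose diagonal entries are monomials in $\tau$. Write $\pi=\pi_1(X)$. The $\ell$-adic argument below is borrowed from Esnault and Kerz \cite{EK}.

\begin{lemma}\label{L:torsion}
Let $C$ be an irreducible component of $\Hom(\pi,\J_k)$ over $\overline\Q$. The Zariski closure $S$ of $\tau(C)$ in $\Hom(\pi,T)$ contains a point of finite order.
\end{lemma}

\begin{proof}
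Choose $\rho_0\in C(\overline\Q)$ lying on no other component. For a large prime $\ell$, it extends to a continuous representation of the profinite completion $\widehat\pi$ in $\J_k(\mathcal O)$, where $\mathcal O$ is the ring of integers of a finite extension of $\Q_\ell$.

The manifold $X$ and its base point are defined over a finitely generated field, whose Galois group acts continuously on $\widehat\pi$. For $\sigma$ in a small open subgroup $\Gamma$, the representation $\rho_0\circ\sigma$ is $\ell$-adically close to $\rho_0$. It therefore avoids the other components, and lies in $C$.

By a theorem of Bogomolov and Litt (\cite{Bogomolov,Litt}, see \cite[Proposition 6.2]{EK}), some Galois element $\sigma$ acts on $\gr^W_{-i}H_1(X,\Q_\ell)$ by $c^i$ for $i=1,2$, where $c\in\mathbb Z_\ell^\times$ is not a root of unity. Replacing $\sigma$ by a power, we assume $\sigma\in\Gamma$.

Put $\chi=\tau\circ\rho_0$. For a sufficiently divisible $N$ we can write $\chi^N=\exp(v_1+v_2)$, with $v_i\in\Hom(\widehat\pi,\ell^2\mathcal O^n)$ and $v_i\circ\sigma=c^iv_i$. The image $S^N$ of $S$ under the $N$-th power map is closed. It contains $\exp(tv_1+t^2v_2)$ for $t=c^j$ and every $j\ge0$. An equation of $S^N$, evaluated on this curve, is a power series in $t$ that converges on $\mathcal O$ and has infinitely many zeros there. It vanishes identically by Strassmann's theorem. Taking $t=0$ gives $1\in S^N$.
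\end{proof}

\subsection{Synthesis}

\begin{prop}\label{P:log}
Assume that the linear part of $\rho$ is virtually solvable. There are a finite \'etale Galois covering $X'\to X$, a field $K\supset\C$, and a morphism of complex Lie algebras $\psi:\fm(X')\to\fX_n(K)$ with closed kernel, such that for $\gamma\in\pi_1(X')$
\[
\psi(\log\gamma)=0\quad\Longrightarrow\quad\rho(\gamma)=\mathrm{id}.
\]
\end{prop}

\begin{proof}
The conclusion is preserved when $X'$ is replaced by a further covering, so we need not worry about the Galois property. By the Lie--Kolchin theorem, we may assume that the truncations $\rho_k$ of $\rho$ take values in $\J_k(\C)$.

We first replace $\rho$ by a more generic representation. Each component of $\Hom(\pi,\J_{k+1})$ through $\rho_{k+1}$ maps into a component of $\Hom(\pi,\J_k)$ through $\rho_k$. These components are finite in number. By K\"onig's lemma, we can choose components $C_k\ni\rho_k$, over $\overline\Q$, such that $C_{k+1}$ maps into $C_k$ for all $k$.

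The closures of the images of $C_l$ in $C_k$ decrease with $l$. They stabilize at an irreducible variety $C_k'\ni\rho_k$, and the maps $C'_{k+1}\to C'_k$ are dominant. Let $K_0=\bigcup_k\overline\Q(C_k')$, a countable field. The generic points define a representation $\rho':\pi\to\varprojlim\J_k(K_0)$ with $\ker\rho'\subset\ker\rho$. Moreover $\tau\circ\rho'$ is the generic point of the closure $S$ of $\tau(C_l)$, for $l$ large.

By Lemma~\ref{L:torsion}, $S$ contains a point $\chi_0$ of finite order. On a resolution of $S$, take local coordinates at a $\overline\Q$-point above $\chi_0$. Send them to $c_1t,c_2t,\dots$, with $c_i\in\C$ algebraically independent. This embeds $\overline\Q[S]$ in $\C[[t]]$, with reduction $\chi_0$ at $t=0$. Let $K$ be the completed algebraic closure of $\C((t))$. Since $K_0$ is countable, the embedding extends to $K_0\to K$. Let $X'$ be the covering defined by $\ker\chi_0$.

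Fix $k$. The group $\pi_1(X')$ acts on $K[y]/(y)^{k+1}$ by triangular matrices whose diagonal entries lie in $1+t\C[[t]]$. After rescaling the basis, a finite set of generators acts by matrices at distance at most $\varepsilon<1$ from the identity. The absolute value of $K$ is trivial on $\C$. Hence the $m$-th power of the augmentation ideal of $\C[\pi_1(X')]$ acts by matrices of norm at most $\varepsilon^m$, and the action extends continuously to the completed group algebra.

We restrict this extension to $\fm(X')$ and call it $\psi_k$. It satisfies $\exp\psi_k(\log\gamma)=\rho'_k(\gamma)$. The logarithm of an automorphism is a derivation, and the elements $\log\gamma$ generate $\fm(X')$ topologically. So $\psi_k$ takes values in the derivations of $K[y]/(y)^{k+1}$, and the maps $\psi_k$ are compatible. Their limit is the required $\psi$.
\end{proof}

\section{Lie algebras of formal vector fields}\label{S:Lie}

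Let $L$ be a complex Lie algebra, and write $L_K=L\otimes_\C K$. We say that $L$ \emph{acts in dimension $n$} if it embeds in $\fX_n(K)$ for some field $K\supset\C$. We say that $L$ is \emph{prime} if $[I,J]\neq0$ for all nonzero ideals $I,J$.

\subsection{Subalgebras of finite codimension}

\begin{lemma}\label{L:dictionary}
\begin{enumerate}
\item If $L$ acts in dimension $n$, there are an algebraically closed field $K$ and a $K$-subalgebra $\fg_0\subset L_K$ of codimension at most $n$ with $L\cap\fg_0=0$.
\item Let $\fg_0\subset L_K$ be a $K$-subalgebra of codimension at most $n$, and let $\fk$ be the largest ideal of $L$ contained in $\fg_0$. Then $L/\fk$ acts in dimension $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $L\subset\fX_n(K_1)$, and let $K$ be an algebraically closed field containing $K_1[[x_1,\dots,x_n]]$. The Taylor expansion $v(y)\mapsto v(x+y)$ defines a morphism $L_K\to\fX_n(K)$. Let $\fg_0$ be the preimage of the vector fields vanishing at $y=0$. An element $v\neq0$ of $L$ has value $v(x)\ne0$ at $y=0$, so it is not in $\fg_0$.

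(2) Let $m$ be the codimension of $\fg_0$. The realization theorem of Guillemin--Sternberg and Blattner \cite{GS,Blattner} (see \cite[\S3]{Draisma}) provides a morphism $L_K\to\fX_m(K)$ whose kernel is the largest ideal of $L_K$ contained in $\fg_0$. This kernel meets $L$ in $\fk$.
\end{proof}

\subsection{Prime quotients}
The next statement is a crude analogue of Guillemin's Jordan--H\"older decomposition \cite{Guillemin}, with control of the number of variables.

\begin{prop}\label{P:dichotomy}
If $L\ne0$ acts in dimension $n$, then one of the following holds.
\begin{enumerate}
\item $L$ has a solvable ideal $\fk$ such that $L/\fk$ acts in dimension $n-1$.
\item There are an ideal $P$ and an integer $1\le m\le n$ such that $L/P$ is prime and acts in dimension $m$, while $P$ acts in dimension $n-m$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\fg_0\subset L_K$ as in Lemma~\ref{L:dictionary}(1).

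\smallskip
\emph{Claim. Suppose that $L_K$ has a subalgebra $\fii\not\subset\fg_0$, normalized by $\fg_0$, in which $\fii\cap\fg_0$ is an ideal. Then \textup{(1)} holds.}

The Lie algebra $\fs=\fii/(\fii\cap\fg_0)$ is nonzero and finite dimensional, and $\fg_0$ acts on it by derivations. If $\fs$ is not semisimple, replace $\fii$ by the preimage of the last nonzero derived algebra of the radical of $\fs$. We may thus assume that $\fs$ is semisimple or abelian. Let $d=\dim\fs$.

The subalgebra $\fg_1=\fii+\fg_0$ has codimension at most $n-d$. The map
\[
\mu:\fg_1\to\mathfrak e=\fs\rtimes\Der\fs,\qquad i+g\mapsto(\bar i,\operatorname{ad}g),
\]
is a well-defined morphism, and $\ker\mu\subset\fg_0$.

There are an extension $K'$ of $K$ and a subalgebra $\fp\subset\mathfrak e\otimes_KK'$ of codimension less than $d$ such that $\fp\cap\mathfrak e$ is solvable. If $\fs$ is semisimple, then $\mathfrak e\simeq\fs\oplus\fs$ and we take a Borel subalgebra. If $\fs$ is abelian, we take $K'=K(t_1,\dots,t_d)$ and let $\fp$ consist of the elements whose linear part preserves the line spanned by $(t_1,\dots,t_d)$. The elements of $\fp\cap\mathfrak e$ then have scalar linear part.

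The subalgebra $\mu^{-1}(\fp)$ has codimension at most $n-1$ in $L_{K'}$. Let $\fk$ be the largest ideal of $L$ contained in it. Since $\mu(\fk)\subset\fp\cap\mathfrak e$, some derived algebra of $\fk$ lies in $L\cap\ker\mu=0$. Lemma~\ref{L:dictionary}(2) now proves the claim.

\smallskip
Assume that (1) fails. Let $I\neq0$ be an ideal of $L$ and let $P$ be its centralizer. Let $P'\supset P$ be the largest ideal of $L$ contained in $\fg_0+P_K$, and put $\fii=(I\cap P')_K$. The space $\fii\cap\fg_0$ is normalized by $\fg_0$ and commutes with $P_K$. It is therefore normalized by $\fii$. By the claim $\fii\subset\fg_0$, so $I\cap P'=0$. Hence $P'$ centralizes $I$, and
\begin{equation}\label{E:saturated}
P'=P,\qquad I\cap P=0.
\end{equation}

Choose $I$ so that the codimension $m$ of $\fg_0+P_K$ is minimal. By \eqref{E:saturated} we have $m\ge1$, and $L/P$ acts in dimension $m$. The subalgebra $P_K\cap\fg_0$ has codimension at most $n-m$ in $P_K$ and meets $P$ trivially. So $P$ acts in dimension $n-m$.

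Finally, suppose that two ideals $A,A'\supsetneq P$ satisfy $[A,A']\subset P$. The ideal $J=[A,I]\subset A\cap I$ is nonzero, and $[J,A']\subset P\cap I=0$. So the centralizer $Q$ of $J$ strictly contains $P$. By minimality of $m$ we have $\fg_0+Q_K=\fg_0+P_K$, whence $Q\subset P'=P$. This contradiction shows that $L/P$ is prime.
\end{proof}

\section{Representations of the Malcev Lie algebra}\label{S:fibrations}

\subsection{Foliations defined by closed forms}
The first lemma is the argument of Castelnuovo and de Franchis. Compare Ax \cite{Ax} and Catanese \cite{Catanese}.

\begin{lemma}\label{L:CdF}
Let $V$ be a finite dimensional space of closed regular $1$-forms on a quasi-projective manifold $M$, of generic rank $e$. There is a fibration on $M$ with base $Y$ of dimension at most $e$, whose very general fiber $F$ has the following properties.
\begin{enumerate}
\item The space $V|_F$ has dimension $e-\dim Y$, and a basis of it is linearly independent at a general point of $F$.
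\item The foliation defined by $V|_F$ has no nonconstant rational first integral.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_e\in V$ be generically independent, with wedge product $\Omega$. Let $k$ be the field of rational functions $g$ with $dg\wedge\Omega=0$. It is algebraically closed in $\C(M)$, so it is the function field of the base $Y$ of a fibration.

If a form $\sum g_j\omega_j$ is closed, then $\sum dg_j\wedge\omega_j=0$. Multiplying by all the $\omega_i$ but one, we get
\begin{equation}\label{E:CdF}
dg_j\wedge\Omega=0\quad\text{for every }j.
\end{equation}
Hence the $k$-span of $\omega_1,\dots,\omega_e$ contains $V$ and $dk$. The differentials of a transcendence basis of $k$ can be completed to a basis of this span by $e-\dim Y$ elements of $V$. Restricting to a general fiber gives (1).

All the data are defined over a countable field. A very general fiber is obtained from the generic fiber over that field by extension of scalars. The field of constants of a family of derivations commutes with extension of scalars, which gives (2). See also \cite{Bonnet}.
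\end{proof}

The second lemma controls the boundary. It is in the spirit of Jouanolou's theorem on invariant hypersurfaces \cite{Jouanolou}.

\begin{lemma}\label{L:divisor}
Let $\omega_1,\dots,\omega_s$ be holomorphic $1$-forms on a projective manifold $\overline F$. Assume that $\Omega=\omega_1\wedge\dots\wedge\omega_s$ is nonzero, and defines a foliation without nonconstant rational first integral. Let $\Delta=\sum c_iD_i$ be a normal crossing divisor with complex coefficients, such that $\Omega$ pulls back to zero on $D_i$ whenever $c_i\ne0$. If
\[
[\Delta]=\sum_j[\omega_j\wedge\overline{\eta}_j]\quad\text{in }H^2(\overline F,\C)
\]
for some holomorphic $1$-forms $\eta_j$, then $\Delta=0$ and all the $\eta_j$ vanish.
\end{lemma}

\begin{proof}
Let $m=\dim\overline F$. We may assume $s>0$, and then $s<m$. Let $\kappa$ be a K\"ahler form, let $V$ be the span of the $\omega_j$, and put $\Omega_j=\bigwedge_{i\ne j}\omega_i$. By \eqref{E:CdF}, every closed rational $1$-form $\eta$ with $\eta\wedge\Omega=0$ belongs to $V$.

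Multiply the relation by $\Omega_j\wedge\overline\Omega\wedge\eta_j\wedge\kappa^{m-s-1}$ and integrate. The left side gives zero, because $\overline\Omega$ vanishes on the components of $\Delta$. The right side gives a nonzero multiple of the squared norm of $\Omega\wedge\eta_j$. Hence $\eta_j\in V$, and $[\Delta]$ is the class of a form $\Theta=\sum h_{jk}\,\omega_j\wedge\overline\omega_k$ with constant coefficients.

By the Poincar\'e--Lelong formula and the $\partial\bar\partial$-lemma, there is a function $u$ with $\partial\bar\partial u=\Theta$ off the support of $\Delta$, which is locally of the form
\[
u=c\sum c_i\log|s_i|^2+\text{smooth}.
\]
Here $c\neq0$ is a constant and $s_i$ is an equation of $D_i$. The forms $c_i(ds_i/s_i)\wedge\Omega$ are holomorphic, so $\Psi=\partial u\wedge\Omega$ is smooth. It is $\bar\partial$-closed since $\Theta\wedge\Omega=0$. As a current it equals $\partial(u\Omega)$. Stokes' formula gives $\int\Psi\wedge\overline\Psi\wedge\kappa^{m-s-1}=0$, and therefore $\partial u\wedge\Omega=0$.

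Let $z_k$ be a primitive of $\omega_k$ on the universal covering. The form
\[
\gamma=\partial u-\sum h_{jk}\,\bar z_k\,\omega_j
\]
is closed and meromorphic, has residues $cc_i$, and satisfies $\gamma\wedge\Omega=0$. Write $\gamma=\sum g_j\omega_j$. Deck transformations add constants to the $g_j$, so the $dg_j$ are closed rational forms on $\overline F$. By \eqref{E:CdF} they satisfy $dg_j\wedge\Omega=0$, so they belong to $V$. Thus the $g_j$ have no poles, and $\Delta=0$.

Now $[\Theta]=0$. Integrating against $\Omega_j\wedge\overline\Omega_k\wedge\kappa^{m-s}$ gives $h_{jk}=0$.
\end{proof}

\subsection{A skew form of small rank}
Write $\fh=\fh(X)$. Fix a morphism $\psi:\fh\to\fX_n(K)$, with image $L$.

\begin{lemma}\label{L:Poisson}
There is a $\C$-linear form $\lambda$ on $\fh_{\le6}$, vanishing on $\fh_{\le 6}\cap\ker\psi$, such that the skew form $B(u,v)=\lambda([u,v])$ on $\fh_{\le3}$ has the following properties.
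\begin{enumerate}
\item $\rk B\le2n$. If $L$ has nonzero center, then $\rk B\le2n-2$.
\item Let $F,F'\subset X$ be subvarieties. If two homogeneous pieces $\fn_F^{p,q}$ and $\fn_{F'}^{p',q'}$, of weights at most $3$, are orthogonal for $B$, then their images in $L$ commute.
\end{enumerate}
\end{lemma}

\begin{proof}
To $v=\sum v_i\partial_{y_i}$ attach its Hamiltonian $H_v=\sum v_i\xi_i\in K[[y]][\xi]$. The map $v\mapsto H_v$ is injective and takes the Lie bracket to the Poisson bracket. So any matrix $(H_{[v_a,v_b]})$ is the Gram matrix of the vectors $dH_{v_a}$, in a symplectic space of dimension $2n$ over the fraction field. Its rank is at most $2n$. If $z\ne0$ is central in $L$ and the $v_a$ are in $L$, these vectors lie in the hyperplane orthogonal to $dH_z$. The rank is then at most $2n-2$.

The elements $H_{\psi(u)}$ with $u\in\fh_{\le6}$ generate a finitely generated integral $\C$-algebra. Let $\lambda(u)$ be the value of $H_{\psi(u)}$ at a very general $\C$-point of its spectrum. Minors that vanish still vanish after specialization, which gives (1). There are countably many $\fn_F$, so (2) only asks that countably many nonzero elements remain nonzero.
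\end{proof}

We fix such a form $B$. For a subvariety $M\subset X$, put $E_M=\fn_M\cap\fh_{\le2}$. We denote by $\alpha_M$ and $\beta_M$ the tautological forms of a compactification of $M$, with values pushed into $\fh$. Let $e_+(M)$ be the generic rank of the space of holomorphic forms
\[
V_M=\{B(\alpha_M,w)\ ;\ w\in E_M\}.
\]
Define $e_-(M)$ in the same way, from the antiholomorphic forms $B(\beta_M,w)$.

The number $e_+(M)$ is the dimension of the image of $\alpha_M(T_xM)$ in the symplectic space $E_M/\ker(B|_{E_M})$, for $x$ general. By \eqref{E:rel1}, $\alpha_M(T_xM)$ is commutative, so this image is isotropic. Hence, for any subspace $E\subset E_M$,
\begin{equation}\label{E:count}
B(\fn_M^{1,0},E)=0\quad\Longrightarrow\quad e_+(M)+\tfrac12\rk B|_E\le\tfrac12\rk B|_{E_M}\le n.
\end{equation}
The same holds with $\fn_M^{0,1}$ and $e_-(M)$. In particular $e_\pm(M)\le\frac12\rk B|_{E_M}$.

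\subsection{Three fibrations}

\begin{prop}\label{P:three}
Let $M\subset X$ be a subvariety.
\begin{enumerate}
\item[$(+)$] There is a fibration on $M$, with base of dimension at most $e_+(M)$, whose fibers $F$ satisfy $\psi(\fn_F^{2,0})=\psi(\fn_F^{2,1})=0$. If the base has dimension $e_+(M)$, then $B(\fn_F^{1,0},E_M)=0$. If $X$ is projective, then also $\psi(\fn_F^{1,1})=0$.
\item[$(-)$] The same holds with $e_-(M)$ and with the two indices exchanged.
\item[$(0)$] Assume $\psi(\fn_M^{2,1})=\psi(\fn_M^{1,2})=0$. There is a fibration on $M$, with base of dimension at most $\frac12\rk B|_{\fn_M^{1,1}}$, such that $\psi(\fn_F^{1,1})$ is commutative for its fibers $F$.
\end{enumerate}
\end{prop}

\begin{proof}
$(+)$ Apply Lemma~\ref{L:CdF} to $V_M$. Since $\fn=\fn_F$ does not depend on the fiber, we may take $F$ very general. Let $\overline F$ be a compactification of $F$ with boundary components $D_i$. We use Theorem~\ref{T:Morgan} on $\overline F$, and write $r_i$ for the images in $\fh$ of the corresponding generators.

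The space $V=V_M|_F$ consists of the holomorphic forms $B(\alpha_F,w)$ on $\overline F$, with $w\in E_M$. If the base has dimension $e_+(M)$, then $V=0$, which means $B(\fn^{1,0},E_M)=0$. In all cases, let $\Omega$ be the wedge product of a basis of $V$.

The restriction of $B$ to $\fn^{1,0}$ is a tensor in $\bigwedge^2V$. The $2$-form that it defines is zero by \eqref{E:rel1}. By Lemma~\ref{L:CdF}(1) the tensor itself is zero. Lemma~\ref{L:Poisson}(2) gives $\psi(\fn^{2,0})=0$.

Let $w\in\fn^{1,0}$. Since $\psi([w,\alpha_F])=0$, applying $\lambda([w,\cdot\,])$ to the last relation in \eqref{E:rel1} gives
\[
B(\alpha_F,[w,\beta_F])=\sum_iB(w,r_i)\,[D_i]\quad\text{in }H^2(\overline F,\C).
\]
The left side is the class of a tensor in $V\otimes H^{0,1}(\overline F)$. If $B(w,r_i)\ne0$, then $B(\alpha_F,r_i)$ is a nonzero element of $V$. It vanishes on $D_i$ by \eqref{E:rel2}, and hence so does $\Omega$. Lemma~\ref{L:divisor} applies, and shows that
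\[
B(\fn^{1,0},[w,\fn^{0,1}])=0,\qquad B(w,r_i)=0\ \text{ for all }i.
\]
The space $\fn^{1,1}$ is spanned by $[\fn^{1,0},\fn^{0,1}]$ and the $r_i$. So $B(\fn^{1,0},\fn^{1,1})=0$, and $\psi([\fn^{1,0},\fn^{1,1}])=0$. Since $\fn^{2,1}=[\fn^{1,0},\fn^{1,1}]+[\fn^{0,1},\fn^{2,0}]$, we obtain $\psi(\fn^{2,1})=0$.

If $X$ is projective, choose $\overline F$ so that it maps to $X$. Then all the $r_i$ vanish. By \eqref{E:rel1}, the tensor $B(\alpha_F,\beta_F)\in V\otimes H^{0,1}(\overline F)$ has class zero. It vanishes by Lemma~\ref{L:divisor}, and so $\psi(\fn^{1,1})=0$.

$(-)$ The relations are symmetric in $\alpha$ and $\beta$. The same proof applies, with the complex conjugates of Lemmas~\ref{L:CdF} and~\ref{L:divisor}.

$(0)$ By assumption, $\psi(\fn_M^{1,1})$ commutes with $\psi(\fn_M^{1,0})$ and $\psi(\fn_M^{0,1})$, hence with their bracket. The pull-back of $B$ to $\fh^{1,1}(M)$ thus descends to $\gr^W_{-2}H_1(M,\C)$. It defines a tensor $R\in\bigwedge^2\gr^W_2H^1(M,\C)$.

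We use Deligne's theory \cite{Deligne}. Global logarithmic forms are closed and inject in cohomology, and $\gr^W_2H^1(M,\C)$ is identified with the space of logarithmic $1$-forms whose class lies in $\Fil^1\cap\overline{\Fil}{}^1$. Let $V$ be the smallest subspace with $R\in\bigwedge^2V$. Its dimension is $2q=\rk B|_{\fn_M^{1,1}}$.

Consider the logarithmic $2$-form defined by $R$. Its double residues are multiples of the numbers $B(r_i,r_j)$, for boundary components of $M$ that meet. They vanish by \eqref{E:rel2}. The class of this $2$-form therefore lies in $W_3\cap\Fil^2\cap\overline{\Fil}{}^2=0$, and the form is zero.

So the image of each evaluation map $T_xM\to V^*$ is isotropic for the nondegenerate form $R$, and $V$ has generic rank at most $q$. Apply Lemma~\ref{L:CdF} to $V$. By its assertion (1), the tensor $R$ restricts to zero in $\bigwedge^2H^1(F,\C)$. Hence $B(\fn_F^{1,1},\fn_F^{1,1})=0$, and Lemma~\ref{L:Poisson}(2) concludes.
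\end{proof}

\subsection{Factorization}

\begin{prop}\label{P:prime}
If $L$ is prime, there is a fibration on $X$, with base of dimension at most $n$, whose fibers satisfy $\psi(\fn_F)=0$.
\end{prop}

\begin{proof}
Let $\fn_+$ and $\fn_-$ be the ideals attached to the fibrations $(+)$ and $(-)$ on $X$. We may assume that both have nonzero image in $L$. We compute in the quotient of $\fh$ by the bigraded ideal $\bigoplus_{p,q}(\fh^{p,q}\cap\ker\psi)$, where $\fn_+^{2,0}=\fn_+^{2,1}=0$.

Let $\fn'$ be the subalgebra generated by $\fn_+^{0,1}$ and $\fn_+^{1,1}$. It is concentrated in bidegrees $p\le q$. The commutative algebra $\fn_+^{1,0}$ normalizes $\fn'$, because it sends $\fn_+^{0,1}$ into $\fn_+^{1,1}$ and kills $\fn_+^{1,1}$. Therefore $\fn_+=\fn_+^{1,0}+\fn'$, and $[\fn_+,\fn_+]\subset\fn'$. By symmetry, $[\fn_-,\fn_-]$ is concentrated in bidegrees $p\ge q$.

It follows that the ideal
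\[
\fii=\big[[\fn_+,\fn_+],[\fn_-,\fn_-]\big]
\]
is concentrated in bidegrees $p=q$. It must then commute with $\fh^{1,0}$ and $\fh^{0,1}$. Since $L$ is prime, $\psi(\fii)$ is nonzero and has zero centralizer. Thus $\psi(\fh^{1,0})=\psi(\fh^{0,1})=0$.

The fibration $(0)$ is now available on $X$. For its fibers, $\psi(\fn_F)$ is an abelian ideal of $L$, so it is zero.
\end{proof}

\begin{thm}\label{T:Lie}
Let $\psi:\fh(X)\to\fX_n(K)$ be a morphism with $n\geq 1$, and let $\Sigma\subset X$ be thin. In each of the following three cases there is a subvariety $F\not\subset\Sigma$ with the stated properties.
\begin{enumerate}
\item $F$ has codimension at most $n$, and $\psi(\fn_F)$ is solvable.
\item If $X$ is projective: $F$ has codimension at most $n$, and $\psi(\fn_F\cap\fh_{\ge2})=0$.
\item $F$ has codimension at most $2n-1$, and $\psi(\fn_F\cap\fh_{\ge3})=0$.
\end{enumerate}
\end{thm}

\begin{proof}
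Each time we take a fiber, we choose one that is not contained in $\Sigma$.

(1) We argue by induction on $n$, allowing $n=0$. If $L=0$, take $F=X$. Otherwise apply Proposition~\ref{P:dichotomy}. In its first case, the induction hypothesis for $\fh\to L/\fk$ gives the result. In its second case, Proposition~\ref{P:prime} for $\fh\to L/P$ gives a fiber $M$ of codimension at most $m$ with $\psi(\fn_M)\subset P$. We then apply the induction hypothesis to $\fh(M)\to P$, in dimension $n-m$.

(2) Let $F_1$ be a fiber of $(+)$ on $X$, and let $F_2$ be a fiber of $(-)$ on $F_1$. Write $\fn_i=\fn_{F_i}$. The map $\psi$ kills $\fn_1^{2,0}$ and $\fn_1^{1,1}$, so $\psi(\fn_1^{1,0})$ is central in $\psi(\fn_1)$. Hence $\psi$ kills $\fn_1^{p,q}$ whenever $p\ge1$ and $p+q\ge2$. As $\fn_1$ is an ideal, this gives $B(\fh^{1,0},E_{F_1})=0$. By \eqref{E:count}, the codimension of $F_2$ is at most
\[
e_+(X)+e_-(F_1)\le e_+(X)+\tfrac12\rk B|_{E_{F_1}}\le n.
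\]
The map $\psi$ kills $\fn_2\cap\fh_2$. It therefore kills $\fn_2\cap\fh_{\ge2}$, because $\fn_2$ is generated in weights $1$ and $2$.

(3) If $\psi(\fh^{2,0})=\psi(\fh^{2,1})=0$, put $F_1=X$. Otherwise let $F_1$ be a fiber of $(+)$ on $X$. Let $F_2$ be a fiber of $(-)$ on $F_1$, and let $F_3$ be a fiber of $(0)$ on $F_2$. Again write $\fn_i=\fn_{F_i}$.

The map $\psi$ kills $\fn_3^{2,0}$, $\fn_3^{0,2}$, $\fn_3\cap\fh_3$ and $[\fn_3^{1,1},\fn_3^{1,1}]$. Consider an iterated bracket of generators of $\fn_3$, of weight at least $3$. It begins either with a bracket of weight $3$, or with the bracket of an element of weight $2$ and a generator in $\fn_3^{1,1}$. So $\psi(\fn_3\cap\fh_{\ge3})=0$.

It remains to bound the codimension of $F_3$. Put $2q=\rk B|_{\fn_2^{1,1}}$. We have $[\fh^{1,0},\fn_1^{1,1}]\subset\fn_1^{2,1}$ and $[\fn_1^{0,1},\fn_2^{1,1}]\subset\fn_2^{1,2}$. Hence \eqref{E:count} gives
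\[
e_+(X)+q\le\tfrac12\rk B,\qquad e_-(F_1)+q\le\tfrac12\rk B.
\]
If $F_1=X$, the codimension is at most $n$. In any case it is at most $\rk B-q\le2n$.

Suppose that it equals $2n$. Then $\rk B=2n$, so $L$ has zero center. Moreover $F_1$ has codimension $e_+(X)=n$, and $e_-(F_1)=n$.

By $(+)$ we have $B(\fn_1^{1,0},\fh_{\le2})=0$. So $\psi(\fn_1^{1,0})$ is central in $L$, hence zero. By \eqref{E:count}, $B$ vanishes on $\fn_1^{1,1}$, so $\psi(\fn_1^{1,1})$ is commutative. It follows that $\psi$ kills $\fn_1^{2,2}$, as well as every $\fn_1^{p,p'}$ with $p>p'$. Since $\fn_1$ is an ideal, $\psi(\fh^{2,0}+\fh^{2,1})$ commutes with the generators $\psi(\fn_1^{0,1}+\fn_1^{1,1})$ of $\psi(\fn_1)$.

Now $e_-(F_1)=n$ forces $B$ to have rank $2n$ on $E_{F_1}$. The orthogonal of $E_{F_1}$ in $\fh_{\le3}$ is therefore the kernel of $B$, and it contains $\fh^{2,0}+\fh^{2,1}$. By Lemma~\ref{L:Poisson}(2), $\psi(\fh^{2,0}+\fh^{2,1})$ is central in $L$, hence zero. But in that case we chose $F_1=X$, a contradiction.
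\end{proof}

\section{Proof of Theorems \ref{THM:A} and \ref{THM:B}}\label{S:proof}

\subsection{From subvarieties to fibrations}
We use Koll\'ar's Shafarevich map \cite[Theorem 4.1]{Kollar}, which does not require $X$ to be proper. Given a quotient $\Gamma$ of $\pi_1(X)$, there are a fibration on $X$ and a thin set with the following property. An irreducible closed subset not contained in the thin set is contracted to a point if, and only if, the fundamental group of its normalization has finite image in $\Gamma$.

\begin{lemma}\label{L:Kollar}
There is a thin set $\Sigma_X\subset X$ such that every subvariety $F\not\subset\Sigma_X$, of codimension $c$, has the following properties.
\begin{enumerate}
\item The image of $\pi_1(F)$ in $\pi_1(X)$ has a normalizer of finite index.
\item Let $Q$ be a normal subgroup of $G$ such that $\rho(\pi_1(F))$ has finite image in $G/Q$. There is a fibration with $\dim Y\le c$ such that $N_f$ has finite image in $G/Q$.
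\item If $\rho(\pi_1(F))$ is virtually solvable, there is a fibration with $\dim Y\le c$ such that $N_f$ is virtually solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue as in \cite[\S2]{Kollar}. By stratifying Hilbert schemes, we see that the subvarieties of $X$ are the members of countably many smooth, topologically locally trivial families over smooth irreducible bases. Let $\Sigma_X$ be the union of the closures of the images of the families that do not dominate $X$.

A subvariety $F\not\subset\Sigma_X$ belongs to a dominant family $\mathcal F$. The image of $\pi_1(\mathcal F)$ has finite index in $\pi_1(X)$ and normalizes the image of $\pi_1(F)$. This proves (1).

In (2), the fundamental groups of all the members of $\mathcal F$ have finite image in $G/Q$. The Shafarevich map for $G/Q$ contracts the very general member, so its base has dimension at most $c$.

In (3), take a normal subgroup $G_1\subset G$ of finite index that normalizes $H=\rho(\pi_1(F))$. The conjugates of $H\cap G_1$ in $G$ are finitely many virtually solvable normal subgroups of $G_1$. Their product $Q$ is virtually solvable and normal in $G$. Now apply (2).
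\end{proof}

We also need the following remark. Let $X'$ be a finite \'etale covering of a subvariety of $X$, and let $F'\subset X'$ be a subvariety. A dense open subset of $F'$ is a finite \'etale covering of a subvariety $F\subset X$. So $\rho(\pi_1(F'))$ has finite index in $\rho(\pi_1(F))$.

\subsection{Proof of Theorem \ref{THM:A}}
Take a fibration that computes $d(\rho)$, and a fiber $M\not\subset\Sigma_X$. The restriction of $\rho$ to $\pi_1(M)$ has virtually solvable linear part. Proposition~\ref{P:log} provides a covering $M'\to M$ and a morphism $\psi:\fm(M')\to\fX_n(K)$.

We restrict $\psi$ to $\fh(M')\subset\fm(M')$ and apply Theorem~\ref{T:Lie}(1). We get a subvariety $F'\subset M'$ of codimension at most $n$, not contained in the preimage of $\Sigma_X$, with $\psi(\fn_{F'})$ solvable. As $\ker\psi$ is closed, the image of $\fm(F')$ in $\fm(M')/\ker\psi$ is solvable. The image of $\pi_1(F')$ in the corresponding pro-unipotent group is therefore solvable. By Proposition~\ref{P:log}, so is $\rho(\pi_1(F'))$.

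The remark above gives a subvariety $F\not\subset\Sigma_X$, of codimension at most $n+d(\rho)$ in $X$, such that $\rho(\pi_1(F))$ is virtually solvable. Lemma~\ref{L:Kollar}(3) finishes the proof. \qed

\subsection{Proof of Theorem \ref{THM:B}}
Let $X'$ and $\psi$ be given by Proposition~\ref{P:log}, and put $G_0=\rho(\pi_1(X'))$. Apply assertion (2), respectively (3), of Theorem~\ref{T:Lie} on $X'$. For the thin set, take the union of $\Sigma_{X'}$ and the preimage of $\Sigma_X$.

We obtain a subvariety $F'$ of codimension at most $n$, respectively $2n-1$. By Lemma~\ref{L:Kollar}(1), $\fn=\fn_{F'}$ is an ideal of $\fh=\fh(X')$. Hence
\[
[\fh,\fn]\subset\fn\cap\fh_{\ge2},\qquad[\fh,[\fh,\fn]]\subset\fn\cap\fh_{\ge3}.
\]
So the image of $\fm(F')$ lies in the center, respectively the second center, of $\fm(X')/\ker\psi$. It follows that $\rho(\pi_1(F'))$ lies in $Q=Z(G_0)$, respectively $Q=Z_2(G_0)$. This group is normal in $G$. We conclude by the remark above and Lemma~\ref{L:Kollar}(2). \qed

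\subsection{Examples}

\begin{example}\label{E:product}
The group $\Gamma$ generated by $y+y^2$ and $y+y^3$ is not virtually solvable. Indeed, taking powers preserves the order of tangency to the identity, and two elements of distinct orders $a$ and $b$ have a commutator of order $a+b$.

Let $C$ be a projective curve of genus two, so that $\pi_1(C)$ surjects onto $\Gamma$. Take $X=C^n$, with the product representation onto $\Gamma^n\subset\Diff{n}$. Then $d(\rho)=0$. A fiber of positive dimension dominates one of the factors, so $N_f$ surjects onto a subgroup of finite index of $\Gamma$. Thus $\dim Y=n$ in Theorem~\ref{THM:A} and in Theorem~\ref{THM:B}(1).
\end{example}

\begin{example}\label{E:hilbert}
Let $k$ be a totally real field of degree $d$, and let $\Gamma\subset\mathrm{SL}_2(\mathcal O_k)$ be torsion free of finite index. Take the Hilbert modular variety $X=\mathbb H^d/\Gamma$, with $\rho$ the inclusion $\Gamma\subset\mathrm{SL}_2(\C)\subset\Diff{2}$.

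Since $\Gamma$ is Zariski dense and torsion free, it has no nontrivial virtually solvable normal subgroup. If $N_f$ is trivial, the fibers lift to $\mathbb H^d$. They are then points, because bounded holomorphic functions on a quasi-projective manifold are constant. So $\dim Y=d$ in Theorem~\ref{THM:A}, while $n=2$.
\end{example}

\begin{example}\label{E:heisenberg}
Let $A=\C^g/\Lambda$ with $\Lambda=\mathbb Z[i]^g$. Choose line bundles whose classes span $H^{1,1}(A,\mathbb R)$, and let $X$ be the fiber product of the associated $\C^*$-bundles. Then $\pi_1(X)$ is the central extension of $\Lambda$ defined by these classes.

Let $l:\C^g\to\C$ be a linear form that is injective on $\Lambda$. The form $\operatorname{Im}\big(l(z)\overline{l(w)}\big)$ is a real combination of the chosen classes. So $l$ lifts to a morphism from $\pi_1(X)$ to the real Heisenberg group $\C\times\mathbb R$. This group acts faithfully on $\mathbb P^2$ by unipotent matrices, with a fixed point. We get a representation in $\Diff{2}$ with unipotent linear part.

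For every $G_0\subset G$ of finite index, $Z(G_0)$ lies in the central factor $\mathbb R$. If $N_f\cap Z(G_0)$ has finite index in $N_f$, the fundamental groups of the fibers have trivial image in $\Lambda$. The fibers are then contracted by $X\to A$. Hence $\dim Y\ge g$, and $g$ is arbitrary.
\end{example}

\end{document}
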